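\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Ad}{{\rm Ad}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\RHom}{R{\mathcal H}om}
\def \fg{{\mathfrak g}}
\def \fh{{\mathfrak h}}
\def \fk{{\mathfrak k}}
\def \fq{{\mathfrak q}}
\def \fa{{\mathfrak a}}
\def \fb{{\mathfrak b}}
\def \fn{{\mathfrak n}}
\def \ft{{\mathfrak t}}
\def \fu{{\mathfrak u}}
\def \R{{\mathbb R}}
\def \C{{\mathbb C}}
\def \Z{{\mathbb Z}}
\def \P{{\mathbb P}}
\def \cB{{\mathcal B}}
\def \cD{{\mathcal D}}
\def \cF{{\mathcal F}}
\def \cG{{\mathcal G}}
\def \cH{{\mathcal H}}
\def \cL{{\mathcal L}}
\def \cM{{\mathcal M}}
\def \cN{{\mathcal N}}
\def \cO{{\mathcal O}}
\def \cP{{\mathcal P}}
\def \cV{{\mathcal V}}
\def \fd{{\bullet}}
\def \proof{{\noindent {\bf Proof.} \ \ }}
\renewcommand{\qed}{\begin{flushright} {\bf Q.E.D.}\end{flushright}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
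\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\baselineskip=16pt

\title[Poisson cohomology of symmetric spaces]{The Poisson cohomology of compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the full smooth Poisson cohomology of the Foth--Lu Poisson structure on a compact symmetric space. It is Hausdorff, and each of its torus weight spaces is a twisted cohomology group of an explicit pair of affine varieties. We also list the symmetric spaces for which it is finite dimensional.
\end{abstract}

\maketitle

\section{Introduction and the varieties $Z_\lambda$.}

Let $G$ be a connected and simply connected complex semi-simple Lie group, and let $\tau$ and $\theta$ be commuting conjugations of $G$ whose fixed groups are a real form $G_0$ and a compact real form $U$. Put $K_0=G_0\cap U$ and $X=U/K_0$. Let $B=TAN$ be a Borel subgroup, where $T=B\cap U$ and $G=ANU$ is an Iwasawa decomposition. The Manin triple $(\fg,\fu,\fa+\fn)$ makes $U$ a Poisson-Lie group \cite{LW}.

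Foth and Lu \cite{FL} showed that if $B$ lies in the closed $G_0$-orbit of the flag variety, then the Poisson structure of $U$ projects to a $T$-invariant Poisson structure $\pi_0$ on $X$. They described its symplectic leaves, and they proved that the complex of $U$-invariant multi-vector fields, with the differential $d_{\pi_0}=[\pi_0,\cdot\,]$, computes the De Rham cohomology of $X$ \cite[Theorem 4.2]{FL}. They left open the cohomology $H^\fd_{\pi_0}(X)$ of the complex $\chi^\fd(X)$ of all smooth multi-vector fields. We will compute it here. We use complex coefficients and the $C^\infty$ topology, and we start from the following result.

\begin{prop}\label{prop_lu}
{\rm (\cite[Theorem 7.5]{LuDuke}, \cite[Proposition 4.1]{FL})}
Let $G_0$ act on $U=AN\backslash G$ from the right. There is an isomorphism from $(\chi^\fd(X),d_{\pi_0})$ to the relative Lie algebra complex $C^\fd(\fg_0,K_0;C^\infty(U))$, induced by a $U$-equivariant isomorphism of vector bundles over $X$.
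\end{prop}

Let $\sigma=\tau\theta$, a holomorphic involution of $G$. It preserves some Borel subgroup. Conjugating $\fg_0$ by an element of $U$ does not change the second complex in Proposition \ref{prop_lu}, or the left action of $T$ on it. So we may and will assume from now on that $\sigma(B)=B$. Put $H=TA$, $B^-=\theta(B)$ and $N^-=\theta(N)$. Then $\sigma(H)=H$, $\tau(B)=B^-$, and $\sigma$ acts on $\fa^*$ by a diagram automorphism. The complexification of $X$ is the smooth affine variety
\[
S=\{g\sigma(g)^{-1}:\ g\in G\}\cong G/G^\sigma .
\]

Let $\cP\subset\fa^*$ be the weight lattice, $W$ the Weyl group with its length function $l$, and $\rho$ the half sum of the positive roots. We call $\lambda\in\cP$ {\it resonant} if
\[
\sigma(\rho-\lambda/2)\in W(\rho+\lambda/2).
\]
For such a $\lambda$, let $x\in W$ be the shortest element that makes $\rho+\lambda/2$ dominant, and set
\[
\mu=x(\rho+\lambda/2),\qquad \kappa=\sigma\bigl(x(\rho-\lambda/2)\bigr).
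\]
Let $w$ be the longest element of $W$ with $w\kappa=\mu$, and let $\dot w\in U$ represent it. Let $L\supset H$ be the Levi subgroup whose roots are those orthogonal to $\mu$. Put $N_L^-=N^-\cap L$ and $m=\dim N_L^-$, and choose an algebraic homomorphism $\psi:N_L^-\to\C$ that is non-zero on the root subgroup of each negative simple root of $L$. Define
\begin{align*}
Z_\lambda&=\{(b,n,n')\in B\times N_L^-\times N^-:\ bn\dot wn'\in S\},\\
Z'_\lambda&=\{(b,n,n')\in Z_\lambda:\ \psi(n)=1\}.
\end{align*}
Since $2\mu\in\cP$, the branches of $b^\mu$ span a local system $\cL_\lambda$ on $Z_\lambda$ of rank one and of order at most two. Set
\begin{equation}\label{eq_b}
b_k(\lambda)=\dim H^{k+2m-l(w)}(Z_\lambda,Z'_\lambda;\cL_\lambda),
\end{equation}
and set $b_k(\lambda)=0$ if $\lambda$ is not resonant. When $\rho+\lambda/2$ is regular, $Z'_\lambda$ is empty and $Z_\lambda$ is a bundle of affine spaces over the intersection of $S$ with a Birkhoff cell, so that
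\begin{equation}\label{eq_reg}
b_k(\lambda)=\dim H^{k-l(w)}(S\cap BwB^-;\cL_\lambda).
\end{equation}

Our main result, Theorem \ref{thm_main}, says that $d_{\pi_0}$ has closed range and that
\[
H^k_{\pi_0}(X)\cong\bigl\{(v_\lambda)_{\lambda\in\cP}:\ v_\lambda\in\C^{b_k(\lambda)},\ \ |v_\lambda| \mbox{ is rapidly decreasing}\bigr\}
\]
as a Fr\'echet $T$-module, for every $X$ and every $k$. In Theorem \ref{thm_finite} we deduce that $H^\fd_{\pi_0}(X)$ is finite dimensional if and only if each irreducible factor of $X$ is $\C\P^n$, ${\mathbb H}\P^n$, the Cayley plane, $G_2/{\rm SO}(4)$, or the Grassmannian of oriented $q$-planes in $\R^{2n+1}$ with $q\le3$. For instance, it is infinite dimensional for the Grassmannian of planes in $\C^4$, although $\pi_0$ is symplectic there on a dense open set. The space $H^2_{\pi_0}(X)$ of infinitesimal deformations is infinite dimensional exactly when $X$ has a factor $S^3$ or ${\rm SU}(3)/{\rm SO}(3)$. Our isomorphisms are additive: we do not determine the wedge product or the Schouten bracket.

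\begin{rem}{\em
For $X=S^2$ the Poisson cohomology was found by Roytenberg \cite{Roy}. Kotov \cite{Kotov} treated the Poisson homology of $\C\P^n$. Bursztyn and Lima \cite{BL} computed the Poisson cohomology of a linear model, as the local input for a family of Poisson spheres that includes ${\rm SU}(2)$. The relation between the leaves of $\pi_0$ and the Birkhoff cells is described by Caine \cite{Caine}.}
\end{rem}

Throughout, a superscript involution denotes its fixed points, $\ll\,,\gg$ is the Killing form, $\Pi$ is the set of simple roots, and dimensions of complex varieties are complex dimensions. We write $\cH^k(E)$ for $H^k(\fg_0,K_0;E)$.

\section{Reduction to dominant resonant weights.}

For $\eta\in\cP$ let
\[
I_\eta=\{f\in C^\infty(G):\ f(ang)=a^{2\rho-2\eta}f(g)\ \mbox{ for } a\in A,\ n\in N\}.
\]
Here $G$ acts by right translations, and $T$ acts by $(tf)(g)=f(t^{-1}g)$. By Proposition \ref{prop_lu}, $H^\fd_{\pi_0}(X)=\cH^\fd(I_\rho)$. The Fourier components of a vector in a smooth Fr\'echet $T$-module decrease rapidly, so a bounded function on $\cP$ acts as a continuous multiplier. In particular, for $\Sigma\subset\cP$, the closed span $I_\eta(\Sigma)$ of the weight spaces $I_\eta(\lambda)$, $\lambda\in\Sigma$, is a direct summand of $I_\eta$.

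To a pair $(\eta,\lambda)\in\cP\times\cP$ we attach
\[
\mu=\eta+\lambda/2,\qquad\kappa=\sigma(\eta-\lambda/2).
\]
We call the pair {\it resonant} if $\kappa\in W\mu$, and {\it dominant} if $\mu$ is dominant. The construction of Section 1 uses only $\mu$ and $\kappa$, so it gives $L,m,w,Z,Z'$ and $\cL$ for every dominant resonant pair. The objects attached there to $\lambda$ are those of the pair $(x\rho,x\lambda)$.

Identify $\fg\otimes_\R\C$ with $\fg\oplus\fg$ by $\xi\mapsto(\xi,\tau\xi)$. Then $\fg_0\otimes_\R\C$ is the diagonal, and $\fb\otimes_\R\C$ is $\fq=\fb\oplus\fb^-$. Let $\C_{\mu,\kappa}$ be the one-dimensional $\fq$-module of weight $(\rho-\mu,\kappa-\rho)$. Since $\tau=-\sigma$ on $\fa$, we have, for the action by left translations,
\begin{equation}\label{eq_I}
I_\eta(\lambda)=(C^\infty(G)\otimes\C_{\mu,\kappa})^\fq .
\end{equation}

\begin{lem}\label{lem_nonres}
If no pair $(\eta,\lambda)$ with $\lambda\in\Sigma$ is resonant, then $\cH^\fd(I_\eta(\Sigma))=0$.
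\end{lem}

\proof We use Wigner's argument \cite[I.4]{BW}. The groups $\cH^\fd(E)$ are the Ext groups of $(\fg\oplus\fg,K_0)$-modules from ${\mathcal U}(\fg\oplus\fg)\otimes_{{\mathcal U}(\fg_0)}\C$ to the $K_0$-finite part of $E$. If $z$ is central in ${\mathcal U}(\fg)$ and $\check z$ is its antipode, then $z\otimes1-1\otimes\check z$ kills the first module, hence also $\cH^\fd(E)$.

By (\ref{eq_I}), the infinitesimal character of $I_\eta(\lambda)$ is $(-\mu,\kappa)$. So these central elements act on $I_\eta(\lambda)$ by the scalars $p(\mu)-p(\kappa)$, where $p$ runs over the $W$-invariant polynomials. Choose generators $p_i$ of the invariants that take integer values on $\frac12\cP$. The multiplier $\sum_i(p_i(\mu)-p_i(\kappa))^2$ then acts by zero on $\cH^\fd(I_\eta(\Sigma))$. It is at least $1$ on $\Sigma$, so it is invertible on $I_\eta(\Sigma)$. \qed

For a single weight, the next lemma is a classical equivalence of principal series. We use the Fourier transforms of Gelfand and Graev to treat all weights at once.

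\begin{lem}\label{lem_fourier}
For $x\in W$, let $\Sigma_x$ be the set of $\lambda\in\cP$ for which $x$ is the shortest element making $\rho+\lambda/2$ dominant. There is an isomorphism of Fr\'echet $G$-modules $I_\rho(\Sigma_x)\to I_{x\rho}(x\Sigma_x)$ that takes the weight $\lambda$ to the weight $x\lambda$.
\end{lem}

\proof Let $\alpha\in\Pi$, let $\varphi_\alpha:{\rm SL}(2,\C)\to G$ be the corresponding homomorphism, and suppose that $s=\eta(\alpha^\vee)\ge0$. For $f\in I_\eta$ and $g\in G$, the value $f(\varphi_\alpha(y)g)$ depends only on the bottom row of $y$. It defines a function $f_g$ on $\C^2\setminus0$ that is positively homogeneous of degree $2s-2$. Let $\hat f_g$ be the Fourier transform of this tempered distribution for the kernel $e^{i\,{\rm Re}\det(v,v')}$, and put $({\sf F}f)(g)=\hat f_g(0,1)$. The transform commutes with ${\rm SL}(2,\C)$, changes the degree to $-2s-2$, and inverts the action of the unit scalars. Hence ${\sf F}$ is a $G$-map $I_\eta\to I_{s_\alpha\eta}$ that takes the weight $\lambda$ to $s_\alpha\lambda$.

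By Bochner's formula \cite[Chapter IV]{SW}, up to a non-zero constant and an isometry of $S^3$, the transform acts on spherical harmonics of degree $k$ by
\[
i^{k}\,\Gamma(k/2+1+s)/\Gamma(k/2+1-s).
\]
For $k\ge2s$ these numbers are non-zero, and they and their inverses grow at most polynomially. The weight $\lambda$ occurs only for $k\ge|\lambda(\alpha^\vee)|$. So ${\sf F}:I_\eta(\Sigma)\to I_{s_\alpha\eta}(s_\alpha\Sigma)$ is a topological isomorphism whenever $|\lambda(\alpha^\vee)|\ge2s$ on $\Sigma$.

Now let $x=s_{\alpha_r}\cdots s_{\alpha_1}$ be a reduced word, and let $\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$. For $\lambda\in\Sigma_x$, the $\beta_j$ are the positive roots on whose coroots $\rho+\lambda/2$ is negative. Thus $-\lambda(\beta_j^\vee)>2\rho(\beta_j^\vee)>0$, and we may apply the transforms for $\alpha_1,\dots,\alpha_r$ in turn. \qed

\section{Weight spaces and Birkhoff cells.}

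In this section $(\eta,\lambda)$ is a fixed dominant resonant pair. Let
\[
M=\{g\tau(g)^{-1}:\ g\in G\}\cong G/G_0 .
\]
The manifolds $S$ and $M$ are the identity components of $\{g:\sigma(g)=g^{-1}\}$ and $\{g:\tau(g)=g^{-1}\}$. In particular, $G$ is a complexification of $M$.

\begin{lem}\label{lem_morse}
1) The variety $S$ is transverse to every cell $ByB^-$, $y\in W$;

2) if $F$ is a bounded complex of sheaves on $G$ that is constructible with respect to these cells, then $H^\fd(M,F|_M)\cong H^\fd(S,F|_S)$.
\end{lem}

\proof Trivialize $TG$ by right translations. For $g\in S$, the map $\sigma_g=\Ad_g\sigma$ is an involution and $T_gS=\fg^{-\sigma_g}$. The conormal space at $g$ to the cell through $g$ is $\fn\cap\Ad_g\fn^-=\fn\cap\sigma_g\fn^-$. If an element of this space annihilates $T_gS$, it is fixed by $\sigma_g$, so it lies in $\fn\cap\fn^-=0$. This proves 1).

Write $g=e^\zeta u$ with $\zeta\in i\fu$ and $u\in U$, and let $f(g)=\,\ll\zeta,\zeta\gg$. Then $f$ is proper and $df_g(\xi)=2\,{\rm Re}\ll\zeta,\xi\gg$. We have $\sigma(g)=g^{-1}$ if and only if $\sigma(u)=u^{-1}$ and $\Ad_u\sigma\zeta=-\zeta$, and likewise for $\tau$. Since $\sigma=\tau$ on $U$, both $S$ and $M$ are vector bundles over $S\cap U=M\cap U$, which is the zero set of $f$ in each of them.

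It suffices to show that $\pm df$ avoids the microsupports of $F|_M$ and $F|_S$ wherever $\zeta\ne0$. Indeed, the direct images under $f$ are then locally constant on $(0,\infty)$, so both groups in 2) equal $H^\fd(S\cap U,F)$. See \cite[5.4]{KS} for the properties of microsupports used here.

The cohomology sheaves of $F|_M$ are locally constant along the orbits of the action $b\cdot g=bg\tau(b)^{-1}$ of $B$. So its microsupport annihilates the vectors $\xi-\Ad_g\tau\xi$ with $\xi\in\fb$. On such a vector $df$ equals $4\,{\rm Re}\ll\zeta,\xi\gg$. If this vanishes for all $\xi\in\fb$, then $\zeta\in\fn\cap i\fu=0$.

By 1), the microsupport of $F|_S$ consists of restrictions of conormal vectors to the cells. If it contains $\pm df_g$, then $\zeta=\beta-\sigma_g\beta$ for some $\beta\in\fn$ with $\sigma_g\beta\in\fn^-$. Since $\theta\zeta=-\zeta$, we get $\sigma_g\beta=\theta\beta$. So $\beta$ is fixed by
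\[
(\sigma_g\theta)^2=\Ad_{g\theta(g)^{-1}}=e^{2\,{\rm ad}\,\zeta}.
\]
Hence $[\zeta,\beta]=0$. The semi-simple element $\zeta=\beta-\theta\beta$ is then a sum of two commuting nilpotent elements, so $\zeta=0$. \qed

We refer to \cite{HTT} for algebraic $\cD$-modules and the Riemann--Hilbert correspondence. We normalize the De Rham functor by $\DR(\cO)=\C$. Let $\cB$ be the regular holonomic complex on $G$ with $\DR(\cB)=\C_S$. It is a shift of the module of delta functions along $S$. Let $B\times B^-$, and hence $\fq$, act on $G$ by $(b,b')g=bgb'^{-1}$.

\begin{lem}\label{lem_compare}
$\cH^\fd(I_\eta(\lambda))\otimes\wedge^\fd\fh^*\cong H^\fd(\fq;\Gamma(G,\cB)\otimes\C_{\mu,\kappa})$.
\end{lem}

\proof Consider the double complex
\[
C^\fd\bigl(\fq;\,C^\fd(\fg_0,K_0;C^\infty(G))\otimes\C_{\mu,\kappa}\bigr),
\]
where $\fq=\fb\otimes_\R\C$ acts by left translations. The inner complex is the fiberwise De Rham complex of $G/K_0\to G/G_0=M$, so it resolves $C^\infty(M)$. In the other direction, the Poincar\'e lemma on $AN$ and Fourier series on $T$ show that $\wedge^\fd\ft^*\otimes I_\eta(\lambda)$, with zero differential, is a quasi-isomorphic subcomplex of $C^\fd(\fq;C^\infty(G)\otimes\C_{\mu,\kappa})$. Therefore
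\begin{equation}\label{eq_M}
\cH^\fd(I_\eta(\lambda))\otimes\wedge^\fd\fh^*\cong H^\fd(\fq;C^\infty(M)\otimes\C_{\mu,\kappa}).
\end{equation}
On the right, $\fq$ acts by the restrictions to $M$ of the holomorphic vector fields of $B\times B^-$.

Let $\cM=\cD_G\otimes^{\mathbb L}_{{\mathcal U}(\fq)}\C_{\mu,\kappa}^*$, so that $\RHom_\cD(\cM,\cdot\,)=C^\fd(\fq;\,\cdot\otimes\C_{\mu,\kappa})$. The cohomology modules of $\cM$ are coherent, and they are $(B\times B^-)$-equivariant up to a twist by a character of $\fq$. Since there are finitely many orbits, they are regular holonomic \cite{Hotta}, and $F=\RHom_\cD(\cM,\cO^{\rm an}_G)$ is constructible with respect to the cells.

A theorem of Kashiwara \cite{Ka} (see also \cite{KS2}) says that, for a regular holonomic complex on a complexification of a real analytic manifold, the complexes of sheaves of real analytic and of $C^\infty$ solutions are quasi-isomorphic. So the right side of (\ref{eq_M}) is $H^\fd(M,F|_M)$, which is $H^\fd(S,F|_S)$ by Lemma \ref{lem_morse}. Finally, $F=\RHom(\DR\,\cM,\C_G)$, and transversality gives $F|_S=\RHom(\DR\,\cM|_S,\C_S)$. By the Riemann--Hilbert correspondence, $H^\fd(S,F|_S)={\rm Ext}^\fd_\cD(\cM,\cB)$. As $G$ is affine, this is the group in the statement. \qed

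Let $Y=G/B^-$ and $d=\dim Y$. Let $\cD_\kappa$ be the sheaf of twisted differential operators on $Y$ that act on local functions on $G$ with $f(gb')=b'^{\rho-\kappa}f(g)$. Let $\iota$ be the inclusion of $V=N_L^-\dot wB^-/B^-$ in $Y$, and let $V'\subset V$ be given by $\psi=1$. Since $N_L^-\subset\dot wN\dot w^{-1}$, the section $\dot wN$ of $G\to Y$ trivializes the twist near $V$. The following lemma is a form of the known relation between Whittaker functionals and singular blocks of the category $\cO$; compare \cite{MS}.

\begin{lem}\label{lem_weight}
Let $\cF$ be a bounded complex of $\cD_\kappa$-modules with coherent $N$-equivariant cohomology. Then

1) $\fh$ acts locally finitely on $H^k(Y,\cF)$, and its generalized weights lie in $\mu-\rho-\sum_{\alpha\in\Pi}\R_{\ge0}\,\alpha$;

2) the generalized weight space $H^k(Y,\cF)_{\mu-\rho}$ has the same finite dimension as $H^{k+2d-l(w)}(V,V';\iota^!\DR\,\cF)$.
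\end{lem}

\proof Such complexes are built by shifts and cones from the direct images $\nabla_y$ of the structure sheaves of the cells $ByB^-/B^-$. The cohomology of $\nabla_y$ lies in degree $0$ and has the character of the Verma module with highest weight $y\kappa-\rho$. Since $\mu$ is the dominant element of $W\kappa$, this gives 1).

It also shows that $\nabla_y$ contributes to the weight $\mu-\rho$ only if $y\kappa=\mu$. The cells with $y\kappa=\mu$ fill up the orbit $O=P\dot wB^-/B^-$ of the parabolic subgroup $P=LB$. Let $j:O\to Y$ be the inclusion. Since $V\subset O$, neither side of 2) changes when $\cF$ is replaced by $j_+j^!\cF$. Both sides are cohomological functors of $j^!\cF$. So it is enough to show, for $\cF=j_+{\mathcal E}$ with ${\mathcal E}$ a simple $N$-equivariant module on $O$, that both sides vanish for $k\ne0$ and have the same dimension for $k=0$.

As $w$ is the longest element of its coset, the stabilizer of $\dot wB^-$ in $L$ is $B\cap L$. Dividing by the unipotent radical of $P$ gives a map $p:O\to Y_L=L/(B\cap L)$ whose fibers are affine spaces. The twist at $\dot wB^-$ has weight $\mu-w\rho$. This is integral for $[L,L]$, so it defines a line bundle ${\mathcal A}$ on $Y_L$. Thus ${\mathcal E}=p^*(\cG\otimes{\mathcal A})$, where $\cG$ is the intersection cohomology module of a Schubert variety of $Y_L$.

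If this variety is a point, then $\cF=\nabla_w$. The weight space is a line in degree $0$. The complex $\iota^!\DR\,\cF$ is a line in degree $l(w)+2(d-l(w))$, supported at the point $\dot wB^-\notin V'$. So the two sides agree.

Otherwise $\cG$ is a pull-back under the $\P^1$-fibration $r_\alpha$ of $Y_L$ attached to some simple root $\alpha$ of $L$, and we claim that both sides vanish. The map $r_\alpha:V\to r_\alpha(V)$ is a trivial bundle of affine lines with section $V'$, and $\iota^!\DR\,\cF$ is a pull-back under it. So the relative cohomology is zero.

For the other side, let $\cN$ be the normal bundle of $O$. Filter $j_+{\mathcal E}$ by the order of normal derivatives, with quotients ${\mathcal E}\otimes\det\cN\otimes\Sym^i\cN$. Take $\xi\in\fa$ that vanishes on the roots of $L$ and is positive on the other positive roots. It has negative eigenvalues on $\cN|_{Y_L}$ and on the coordinates of the fibers of $p$. Moreover ${\mathcal A}\otimes\det\cN$ has, at $\dot wB^-$, the weight
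\[
(\mu-w\rho)+(w\rho-\rho+2\rho_L)=\mu-\rho+2\rho_L,
\]
where $\rho_L$ is the half sum of the positive roots of $L$. Hence the generalized $(\mu-\rho)(\xi)$-eigenspace of $\xi$ in $H^\fd(Y,\cF)$ is $H^\fd(Y_L,\cG\otimes{\mathcal A}\otimes\det\cN|_{Y_L})$. On $[L,L]$ the weight above is $\rho_L$, so ${\mathcal A}\otimes\det\cN|_{Y_L}$ is a square root of the canonical bundle of $Y_L$. It has degree $-1$ on the fibers of $r_\alpha$, and the cohomology vanishes by the projection formula. \qed

\begin{prop}\label{prop_weight}
For every dominant resonant pair $(\eta,\lambda)$,
\[
\dim\cH^k(I_\eta(\lambda))=\dim H^{k+2m-l(w)}(Z,Z';\cL)<\infty .
\]
\end{prop}

\proof We average $\cB$ over $B$, as in the Duflo--Vergne description of the Zuckerman functor \cite{DV}. Pull $\cB$ back to $B\times G$ by $(b,g)\mapsto bg$, twist it by $b^{\mu-\rho}$, and take the twisted direct image to $Y$, with relative De Rham complexes starting in degree $0$. The result is a regular holonomic complex $\cF$ of $\cD_\kappa$-modules with $N$-equivariant cohomology. We compute the two sides of 2) of Lemma \ref{lem_weight} for it.

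In the coordinates $(b,bg)$, the relative De Rham complex gives
\[
R\Gamma(Y,\cF)=C^\fd\bigl(\fq;\ \C[B]b^{\mu-\rho}\otimes\Gamma(G,\cB)\otimes\C_{\kappa-\rho}\bigr).
\]
Here $\fb$ acts by left translations on the first two factors, and $\fb^-$ acts on the last two. Right translations on the first factor give a second action of $\fb$, which commutes with the differential and is semi-simple on $\fh$. It differs from the action of $\fb\subset\fg$ on $R\Gamma(Y,\cF)$ by Lie derivatives along the fibers of $B\times G\to G$. So the two agree on cohomology.

Take the $\fn$-hypercohomology for this second action, and then the part of weight $\mu-\rho$. This operation replaces $\C[B]b^{\mu-\rho}$ by the line spanned by $b^{\mu-\rho}$, so the result is $H^\fd(\fq;\Gamma(G,\cB)\otimes\C_{\mu,\kappa})$. On the other hand, by 1) of Lemma \ref{lem_weight}, the weight $\mu-\rho$ does not occur in $\wedge^i\fn^*\otimes H^k(Y,\cF)$ for $i>0$. So the result is also $H^\fd(Y,\cF)_{\mu-\rho}$. By Lemma \ref{lem_compare},
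\begin{equation}\label{eq_left}
H^\fd(Y,\cF)_{\mu-\rho}\cong\cH^\fd(I_\eta(\lambda))\otimes\wedge^\fd\fh^* .
\end{equation}

Near $V$, the complex $\DR\,\cF$ is the direct image of a rank one local system under the map $B\times S\to Y$, $(b,s)\mapsto b^{-1}sB^-$. This map is a submersion by 1) of Lemma \ref{lem_morse}. The preimage of $V$ is therefore smooth of codimension $d-m$. It is
\[
\tilde Z=\{(b,n,b')\in B\times N_L^-\times B^-:\ bn\dot wb'\in S\},
\]
and on it the local system $\tilde\cL$ is that of $b^\mu b'^\kappa$. (Signs and integral shifts of the exponents do not matter, since $2\mu,2\kappa\in\cP$.) Let $\tilde Z'$ be the preimage of $V'$. By base change,
\begin{equation}\label{eq_right}
H^{k+2d-l(w)}(V,V';\iota^!\DR\,\cF)\cong H^{k+2m-l(w)}(\tilde Z,\tilde Z';\tilde\cL).
\end{equation}
The map $(h,(b,n,n'))\mapsto(hb,n,n'\sigma(h)^{-1})$ identifies $H\times(Z,Z')$ with $(\tilde Z,\tilde Z')$. The local system is trivial along $H$, because $\mu-\sigma\kappa=\lambda\in\cP$. Thus $H^\fd(\tilde Z,\tilde Z';\tilde\cL)\cong H^\fd(Z,Z';\cL)\otimes\wedge^\fd\fh^*$. Now compare (\ref{eq_left}) with (\ref{eq_right}) by Lemma \ref{lem_weight}, and cancel the Poincar\'e polynomial of $\wedge^\fd\fh^*$. \qed

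\section{Poisson cohomology of $(U/K_0,\pi_0)$.}

There may be infinitely many resonant weights, and we need to control them uniformly. We do so by filtering $I_\eta$ by the $G_0$-orbits in the flag variety. This method goes back to Bruhat; see \cite{ST} for a recent use of it.

Let $\cV$ be the set of $u\in U$ such that $\tau_u=\Ad_u\tau\Ad_u^{-1}$ preserves $\fh$. There are finitely many double cosets $BgG_0$. Each contains some $u\in\cV$, and then $B^{\tau_u}=T^{\tau_u}A^{\tau_u}N^{\tau_u}$ \cite[Proposition 2.3 and Lemma 3.2]{FL}. On $\fa^*$ we have $-\tau_u\in W\sigma$. As $K_0$ is connected, $\cH^k(E)$ is the relative homology $H_{\dim X-k}(\fg_0,K_0;E)$. We will use two results of Chen and Sun \cite[Sections 6--8]{CS}.

(a) For a tempered bundle on a Nash manifold, and a closed Nash submanifold with conormal bundle $\cN^*$, the quotient of the Schwartz sections by those on the complement has a natural complete decreasing filtration. Its quotients are the Schwartz sections over the submanifold of the bundle tensored with $\Sym^i\cN^*$, $i\ge0$.

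(b) Let $Q\subset G_0$ be a Nash subgroup with maximal compact subgroup $Q_c$, let $\delta=|\det\Ad_Q|$, and let $E$ be a smooth Fr\'echet $Q$-module of moderate growth. The $(\fg_0,K_0)$-homology of the Schwartz sections of the associated bundle on $Q\backslash G_0$ is $H_\fd({\rm Lie}(Q),Q_c;E\otimes\delta^{-1})$.

Fix $\eta\in\cP$, a proper subset $J\subset\Pi$, and numbers $c_\alpha\in\frac12\Z_{\ge0}$ for $\alpha\in J$. For $C>0$, let $\Sigma_C$ be the set of $\lambda$ such that $(\eta,\lambda)$ is resonant and
\begin{equation}\label{eq_nbhd}
\mu(\alpha^\vee)=c_\alpha\ \ (\alpha\in J),\qquad\mu(\alpha^\vee)>C\ \ (\alpha\in\Pi\setminus J).
\end{equation}
Let $P_J\supset B$ be the parabolic subgroup defined by $J$, with nilradical $\fn_J$ and Weyl group $W_J$. Let $\fa_J\subset\fa$ be the common kernel of the roots in $J$.

\begin{lem}\label{lem_infinity}
If $C$ is large enough and $\cH^\fd(I_\eta(\Sigma_C))\ne0$, then there is $u\in\cV$ such that

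1) $P_J$ is $\tau_u$-stable, $\eta$ vanishes on $\fa_J^{\tau_u}$, and $\tau_u\lambda-\lambda$ takes finitely many values on $\Sigma_C$;

2) restriction of functions in $I_\eta(\Sigma_C)$ to the closed submanifold $P_JuG_0$ induces a topological isomorphism on $\cH^\fd$;

3) $\cH^k(I_\eta(\Sigma_C))=0$ for $k<\dim\fn_J$.
\end{lem}

\proof Below, ``bounded'' means bounded independently of $C$ and of $\lambda\in\Sigma_C$. By (\ref{eq_nbhd}), $\mu(\beta^\vee)>C$ for the roots $\beta$ of $\fn_J$, while $\mu(\beta^\vee)$ is bounded above for all other roots. So the following holds for large $C$:

\smallskip
$(*)$ an automorphism of the root system that moves $\mu$ by a bounded amount preserves the set of roots of $\fn_J$.
\smallskip

Apply (a) to the $(T\times G_0)$-orbits in $AN\backslash G$, and keep the summands with weights in $\Sigma_C$. By (b), the $i$-th quotient along $BuG_0$ has the homology of the pair $(\fb^{\tau_u},T^{\tau_u})$ with coefficients in
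\[
E_B\otimes\Sym^i(\fn^{\tau_u})\otimes\delta^{-1}.
\]
Here $E_B$ is the space of restrictions to $B$ of functions in $I_\eta(\Sigma_C)$. On it $A$ acts by the character $2\rho-2\eta$, and $T$ acts with weights in $-\Sigma_C$.

The element $\rho^\vee+\tau_u\rho^\vee\in\fa^{\tau_u}$ acts by zero on homology, and its eigenvalues on $\fn^{\tau_u}$ are positive. So it is invertible on the chain complex, and the homology vanishes, unless $i$ is bounded. For bounded $i$ the chain complex is zero unless some $\lambda\in\Sigma_C$ has bounded restriction to $\ft^{\tau_u}=i\fa^{-\tau_u}$. In that case $\tau_u\mu-\mu$ is bounded, and $P_J$ is $\tau_u$-stable by $(*)$.

An inverse limit of a surjective sequence of acyclic complexes is acyclic. So our hypothesis gives some $u\in\cV$ for which $P_J$ is $\tau_u$-stable. Real parabolic subgroups that are conjugate under $G$ are conjugate under $G_0$. Hence the closed set of all $g$ such that $g^{-1}P_Jg$ is $\tau$-stable is $P_JuG_0$. We have shown that the functions in $I_\eta(\Sigma_C)$ that are flat along $P_JuG_0$ form an acyclic module.

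Let $\lambda\in\Sigma_C$. Resonance and $-\tau_u\in W\sigma$ give $y\in W$ with
\begin{equation}\label{eq_y}
y\mu=-\tau_u(\eta-\lambda/2)=\tau_u\mu-2\tau_u\eta .
\end{equation}
By $(*)$, $\tau_uy$ preserves the roots of $\fn_J$. Hence so does $y$, and $y\in W_J$. Evaluating (\ref{eq_y}) on $\fa_J^{\tau_u}$ shows that $\eta$ vanishes there. Also $y\mu-\mu$ depends only on $y$ and the $c_\alpha$, so $\tau_u\mu-\mu$ takes finitely many values. This proves 1).

Now apply (a) and (b) to $P_JuG_0$. The $i$-th quotient has the homology of $P_J^{\tau_u}$ with coefficients in
\[
E_P\otimes\Sym^i(\fn_J^{\tau_u})\otimes\delta^{-1},
\]
where $E_P$ is the space of restrictions to $P_J$ of functions in $I_\eta(\Sigma_C)$. Let $\xi\in\fa_J^{\tau_u}$ be the sum of the coroots of $\fn_J$. It acts on $E_P$ by $(2\rho-2\eta)(\xi)=2\rho(\xi)$, on $\delta^{-1}$ by $-2\rho(\xi)$, and on $\fn_J^{\tau_u}$ with positive eigenvalues. Only the kernel of $\xi$ in the chain complex contributes to homology. This kernel is zero for $i>0$. For $i=0$ it involves no exterior factor from $\fn_J^{\tau_u}$, so it lies in degrees at most $\dim X-\dim\fn_J$. This gives 3). It also shows that restriction to $P_JuG_0$ has acyclic kernel. So restriction maps cocycles onto cocycles, and 2) follows from the open mapping theorem. \qed

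For a Fr\'echet space $E$, let $s(\Sigma,E)$ be the space of rapidly decreasing families $(v_\lambda)_{\lambda\in\Sigma}$ in $E$, with $t\in T$ acting on $v_\lambda$ by $t^\lambda$. Call $\Sigma$ {\it tame} if each $\cH^k(I_\eta(\Sigma))$ is isomorphic, as a topological $T$-module, to $s(\Sigma,E)$ for some finite dimensional $E$. Subsets of tame sets are tame. A complex of Fr\'echet spaces with finite dimensional cohomology has closed ranges. So by Proposition \ref{prop_weight}, $\{\lambda\}$ is tame when $(\eta,\lambda)$ is dominant and resonant.

\begin{lem}\label{lem_tame}
If $C$ is large enough, then $\Sigma_C$ is a finite union of tame sets.
\end{lem}

\proof We may assume that the cohomology is non-zero, and take $u$ from Lemma \ref{lem_infinity}. Let $\cP'$ be the lattice of characters $\gamma$ of $P_J$ with $\tau_u\gamma=\gamma$. By (\ref{eq_nbhd}) and 1) of that lemma, $\Sigma_C$ meets finitely many cosets of $2\cP'$. Let $\lambda_0\in\Sigma_C$ and $\Sigma=\Sigma_C\cap(\lambda_0+2\cP')$.

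Each $\gamma\in\cP'$ is real on $P_J^{\tau_u}$. So
\[
e_\gamma(pug_0)=(p^\gamma/|p^\gamma|)^{-2},\qquad p\in P_J,\ g_0\in G_0,
\]
is a well-defined $G_0$-invariant function of weight $2\gamma$ on the compact manifold $AN\backslash P_JuG_0$. It is a monomial in finitely many smooth functions of modulus one, so its derivatives grow polynomially in $\gamma$. Let $E_0$ be the space of restrictions to $P_JuG_0$ of functions in $I_\eta(\lambda_0)$. Then
\[
(f_\lambda)\longmapsto\sum_{\lambda\in\Sigma}e_{(\lambda-\lambda_0)/2}\,f_\lambda
\]
is an isomorphism of Fr\'echet $(T\times G_0)$-modules from $s(\Sigma,E_0)$ to the space of restrictions of $I_\eta(\Sigma)$. The space $\cH^k(E_0)\cong\cH^k(I_\eta(\lambda_0))$ is finite dimensional and Hausdorff, and $s(\Sigma,\cdot\,)$ is exact on Fr\'echet spaces by nuclearity. Hence $\cH^k(I_\eta(\Sigma))\cong s(\Sigma,\cH^k(E_0))$. \qed

\begin{thm}\label{thm_main}
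For every $X=U/K_0$ and every $k$,

1) $d_{\pi_0}$ has closed range in $\chi^k(X)$;

2) the weight space of $\lambda\in\cP$ in $H^k_{\pi_0}(X)$ is zero if $\lambda$ is not resonant, and otherwise it is isomorphic to
\[
H^{k+2m-l(w)}(Z_\lambda,Z'_\lambda;\cL_\lambda);
\]

3) the dimensions $b_k(\lambda)$ of these spaces are bounded, and $H^k_{\pi_0}(X)$ is isomorphic, as a Fr\'echet $T$-module, to the space of rapidly decreasing families $(v_\lambda)_{\lambda\in\cP}$ with $v_\lambda\in\C^{b_k(\lambda)}$.
\end{thm}

\proof By Proposition \ref{prop_lu} and Lemmas \ref{lem_nonres} and \ref{lem_fourier},
\[
H^k_{\pi_0}(X)\cong\bigoplus_{x\in W}\cH^k(I_{x\rho}(xR_x)),
\]
where $R_x$ is the set of resonant weights in $\Sigma_x$. All the pairs $(x\rho,x\lambda)$ that occur are dominant and resonant, so 2) follows from Proposition \ref{prop_weight}.

Fix $\eta=x\rho$. The coordinates $\mu(\alpha^\vee)$ embed $xR_x$ in the compact space $(\frac12\Z_{\ge0}\cup\{\infty\})^\Pi$. A point of this space with finite coordinates $c_\alpha$, $\alpha\in J$, has the sets (\ref{eq_nbhd}) as a base of neighborhoods. By Lemma \ref{lem_tame} and compactness, $xR_x$ is a finite union of tame sets, which we may take to be disjoint. This proves 3). In particular the cohomology is Hausdorff, which is 1). \qed

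\section{Finite dimensionality and examples.}

We first record a source of non-zero classes.

\begin{lem}\label{lem_nonzero}
1) Let $\lambda\in2\cP$ be resonant, with $\rho+\lambda/2$ regular. If $S$ meets $BwB^-$, then $b_{l(w)}(\lambda)\ne0$;

2) if $\fg_0$ is quasi-split, then $S$ meets every Birkhoff cell.
\end{lem}

\proof In 1) the local system in (\ref{eq_reg}) is constant. For 2), take $u\in\cV$ with $\tau_u(B)=B$. Then $u\sigma(u)^{-1}\in S$ conjugates $B^-$ to $B$, so it lies in the closed cell. The set $BSB^-$ is open by 1) of Lemma \ref{lem_morse}, so it contains every cell. \qed

\begin{thm}\label{thm_finite}
1) $H^\fd_{\pi_0}(X)$ is finite dimensional if and only if every non-compact simple ideal of $\fg_0$ is isomorphic to one of
\[
\mathfrak{su}(n,1),\quad\mathfrak{sp}(n,1),\quad\mathfrak f_{4(-20)},\quad\fg_{2(2)},\quad\mathfrak{so}(p,q)\ \mbox{ with $p+q$ odd and } q\le3;
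\]

2) $H^0_{\pi_0}(X)$ and $H^1_{\pi_0}(X)$ are always finite dimensional, and $H^2_{\pi_0}(X)$ is infinite dimensional if and only if $\fg_0$ has an ideal $\mathfrak{sl}(2,\C)$ or $\mathfrak{sl}(3,\R)$.
\end{thm}

\proof Suppose that $H^k_{\pi_0}(X)$ is infinite dimensional. By the proof of Theorem \ref{thm_main}, Lemma \ref{lem_infinity} applies to some $\eta\in W\rho$ and some $J\ne\Pi$. Enlarge $P_J^{\tau_u}$ to a maximal real parabolic subgroup. It has codimension at most $k$. Its split center is a line in one simple ideal, and $\eta$ vanishes on this line.

This ideal cannot be on the list. For the listed algebras of real rank one, and for $\fg_{2(2)}$, the line is spanned by a coroot, while $\eta$ is regular. For $\mathfrak{so}(p,q)$ it is spanned by $e_1$, $e_1+e_2$ or $e_1+e_2+e_3$. The first two are multiples of coroots, and on the third $\eta$ takes a value in $\frac12+\Z$. Moreover, the only simple algebras with a proper parabolic subalgebra of codimension at most $2$ are $\mathfrak{sl}(2,\R)$, which is on the list, and $\mathfrak{sl}(2,\C)$ and $\mathfrak{sl}(3,\R)$, where the codimension is $2$. This proves all the finiteness assertions.

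The Poisson complex of a factor is a direct summand of the complex of a product. So for the converse we may take $\fg_0$ simple, non-compact and not on the list. There are three cases.

{\it Case 1: $\fg_0$ has no compact Cartan subalgebra.} Then there is a non-zero $\gamma\in\cP$ with $\sigma\gamma=-\gamma$. For large integers $t$, the weight $\lambda=2t\gamma$ is resonant, $\rho+\lambda/2$ is regular, and $w=x\sigma(x)^{-1}$. Since $\dot x\sigma(\dot x)^{-1}\in S\cap BwB^-$, Lemma \ref{lem_nonzero} applies. For $\mathfrak{sl}(2,\C)$ and $\mathfrak{sl}(3,\R)$, take $\gamma$ to be the difference of the two fundamental weights. Then $x$ is a simple reflection and $l(w)=2$. This completes the proof of 2).

{\it Case 2: $\fg_0$ is split of type $C_3$ or $F_4$.} In type $C_3$ we have $\rho=(3,2,1)$. For $t$ even, $\lambda/2=(t+3,-t-4,-t-1)$ lies in the root lattice, and
\[
\rho+\lambda/2=(t+6,-t-2,-t),\qquad\rho-\lambda/2=(-t,t+6,t+2).
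\]
These are conjugate under $W$, and regular for large $t$. Realize $F_4$ with the roots $\pm e_i\pm e_j$, $\pm2e_i$ and $\pm e_1\pm e_2\pm e_3\pm e_4$, and with $\rho=(3,2,1,8)$. The same weights, with last coordinate $0$, have the same properties. In both types Lemma \ref{lem_nonzero} applies.

{\it Case 3: all other $\fg_0$.} First let $\fg_0=\mathfrak{su}(2,2)$, so that $\dim X=8$. Take $\lambda/2=(t-3,4-t,1-t,t-2)$ for an integer $t\ge5$. Modulo $(1,1,1,1)$,
\[
\mu=(t,t-2,6-t,2-t),\qquad\kappa=(6-t,2-t,t-2,t).
\]
So $w$ is a $4$-cycle of length $5$. The variety $S\cap BwB^-$ is non-empty by Lemma \ref{lem_nonzero}, and it is smooth of dimension $3$. The torus $H$ acts on it by conjugation, with stabilizers in the finite group of fixed points of $w$ in $H$. So it is a disjoint union of three-dimensional tori, and $b_8(\lambda)\ne0$ by (\ref{eq_reg}). The top cohomology is the space of $\fg_0$-coinvariants, and it is Hausdorff. Hence $I_\rho(\lambda)$ has a non-zero continuous ${\rm SU}(2,2)$-invariant functional.

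Every remaining $\fg_0$ has a compact Cartan subalgebra and a Levi subalgebra containing it whose derived algebra is $\mathfrak{su}(2,2)$. Indeed, $\fu(2,2)$ provides one in $\mathfrak{su}(p,q)$ and $\mathfrak{sp}(p,q)$ for $p,q\ge2$, in $\mathfrak{sp}(n,\R)$ and $\mathfrak{so}^*(2n)$ of rank $n\ge4$, and in $\mathfrak{so}(p,q)$ for $p,q\ge4$. In $\mathfrak{so}(2n,2)$, $n\ge2$, we use $\mathfrak{so}(4,2)$. In type $E$, a non-compact root lies in a Levi subsystem of type $D_4$, whose real form is $\mathfrak{so}(4,4)$ or $\mathfrak{so}(6,2)$.

We may choose the conjugate of $\fg_0$ in Section 1 so that the corresponding Levi subgroup $L'$ of $G$ is standard. Then $P'=L'B$ is opposite to $\tau(P')$. The theory of open periods (\cite{CD}; see \cite[Section 3]{MOY}) says the following in this situation: if a smooth admissible $L'$-module of finite length and moderate growth has a non-zero continuous $L'^\tau$-invariant functional, then the module induced from it through $P'$ has a non-zero continuous $G_0$-invariant functional. The normalization of induction does not matter, since the modular function of $P'$ is trivial on $L'^\tau$.

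Regard the weights $\lambda$ above as elements of the root lattice of $L'$. Then $I_\rho(\lambda)$ is induced from the module just considered for ${\rm SL}(4,\C)$, with the center of $L'$ acting trivially. The group $L'^\tau$ is connected, being the centralizer of a compact torus in $G_0$, so it is generated by ${\rm SU}(2,2)$ and a central torus. We conclude that $b_{\dim X}(\lambda)\ne0$ for infinitely many $\lambda$. \qed

\begin{exam}{\em
For $X=S^2$ the only resonant weight is $0$, and $S\cap BB^-$ is the surface $\{a^2-bc=1,\ a\ne0\}$. Its Betti numbers are $1,1,2$, in agreement with \cite{Roy}.}
\end{exam}

\begin{exam}{\em
Let $X=\C\P^2$. Comparing the quadratic and cubic invariants of $\rho\pm\lambda/2$ shows that the resonant weights are $0$ and $\pm2(\alpha_1-\alpha_2)$. A translate of $S$ by a diagonal matrix is the set of matrices $1-2e$, where $e$ is an idempotent of rank one.

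The open cell meets $S$ in the complement of the divisors $D_1=\{e_{11}=\frac12\}$ and $D_2=\{e_{33}=\frac12\}$. Each is isomorphic to ${\rm SL}(2,\C)$, and $D_2\setminus D_1\cong\C^*\times\{(b,c):bc\ne-1\}$ has Betti numbers $1,2,2,1$. Remove $D_1$ and then $D_2$. The Gysin maps vanish, in degree $2$ because the divisors are principal, and in the other degrees for reasons of degree or Hodge weight. So the weight $0$ contributes the Betti numbers $1,2,3,2,3$.

For the other two weights $\mu=2\rho$ and $l(w)=2$. We have $D_1\cap D_2\cong\C^*\times\{(b,c):bc=0\}$, and the two varieties $S\cap BwB^-$ are the two copies of $(\C^*)^2$ that form its smooth locus. Each contributes $0,0,1,2,1$. The Poisson Betti numbers of $(\C\P^2,\pi_0)$ are therefore $1,2,5,6,5$.}
\end{exam}

\end{document}
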